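\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\ade}{\mathbf{A}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\etBr}{\mathrm{et,Br}}
\newcommand{\wt}{\widetilde}

\title{Descent and global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

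\noindent{\bf Abstract:} Over a global function field of characteristic $p>3$, descent under smooth linear groups does not explain all failures of the Hasse principle, and it is strictly weaker than iterated descent. For every $p$, descent under affine group schemes explains them all.

\section{Introduction}

Poonen \cite{Po} constructed, over every global field of characteristic $\neq2$, a smooth projective variety whose lack of rational points escapes the \'etale Brauer--Manin obstruction. Viray \cite{Vi} added characteristic $2$, and Kebekus, Pereira and Smeets \cite{KPS} gave simply connected examples over function fields.

Over a number field, Poonen's variety also escapes the \emph{descent} obstruction, defined by torsors under all linear algebraic groups. Indeed the two obstructions coincide there, by Demarche \cite{De} and Skorobogatov \cite{Sk}, following Harari \cite{Ha}. Cao \cite{Ca} then answered a question of Poonen by showing that nothing is gained by iterating descent. These comparisons are theorems in characteristic zero, and \cite{Po} draws its conclusion about descent for number fields only.

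Let now $K$ be a global function field of characteristic $p$, with ad\`ele ring $\ade$. Linear groups over $K$ include wound unipotent and pseudo-reductive groups, and there are also non-smooth group schemes. If a smooth projective $K$-variety $X$ has no rational point, is this always explained by descent? Does iteration help?

For $p>3$ we construct a smooth projective geometrically integral $X$ with $X(K)=\emptyset$ and with an adelic point that survives every torsor under every smooth affine $K$-group, connected or not (th.~\ref{main}). This point also survives the \'etale Brauer--Manin obstruction and all torsors under finite group schemes. To our knowledge no such example was known in positive characteristic. It follows that the analogue of Cao's theorem is false (cor.~\ref{coriter}). We do not treat $p=2,3$, where exotic pseudo-reductive groups occur.

The answer changes once arbitrary affine group schemes are allowed. For every $p$ and every quasi-projective $X$, a single torsor under a non-smooth solvable group cuts out exactly $X(K)$ in $X(\ade)$ (th.~\ref{flat}). Harari and Voloch \cite{HV} had shown that descent suffices for affine varieties, using infinite families of torsors under finite groups.

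The text is arranged as follows. In \S\ref{secdesc} we recall the descent sets. In \S\ref{secgroups} we describe perfect groups without split unipotent radical, and their cohomology. In \S\ref{secnorm} we study a singular hypersurface $V$ without rational points, geometrically a union of hyperplanes. The central result is in \S\ref{secPC}: after pullback by a suitable endomorphism of $V$, every torsor under a smooth affine group is \emph{pointwise constant}. The applications follow in \S\ref{secappl}, and an appendix deals with central extensions. The use of singular unions of linear spaces in such questions goes back to Harpaz and Skorobogatov \cite{HS}. Fibring over a base with finitely many rational points is Poonen's device.

\section{Reminders on descent}\label{secdesc}

We write $\FF_q$ for the field of constants of $K$, $K_s\subset\overline K$ for a separable and an algebraic closure, and $\Gamma=\mathrm{Gal}(K_s/K)$. We fix $t\in K\smallsetminus K^p$; recall that $[K:K^p]=p$. Group schemes are affine and of finite type. Torsors, gerbes and cohomology refer to the fppf topology.

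Let $X$ be a quasi-projective $K$-scheme and $f:Y\to X$ a torsor under a $K$-group scheme $G$. Each $\tau\in\rH^1(K,G)$ gives a twist $f^\tau:Y^\tau\to X$.

\begin{defn}[see {\cite[\S3]{Po}}]
Put $X(\ade)^f=\bigcup_\tau f^\tau(Y^\tau(\ade))$, and
\[
X(\ade)^{\desc}=\bigcap_f X(\ade)^f,\qquad
X(\ade)^{\desc,\desc}=\bigcap_f\bigcup_\tau f^\tau\bigl(Y^\tau(\ade)^{\desc}\bigr),
\]
where $f$ runs through the torsors under all \emph{smooth} $G$. The set $X(\ade)^{\etBr}$ is defined by the last formula, with $G$ finite \'etale and with the Brauer--Manin set of $Y^\tau$ in place of its descent set.
\end{defn}

All these sets contain $X(K)$.

\begin{lem}\label{placewise}
Suppose $G$ smooth or finite. A point $(x_v)\in X(\ade)$ lies in $X(\ade)^f$ if and only if there is $\tau\in\rH^1(K,G)$ such that $f^{-1}(x_v)\cong\tau_{K_v}$ for all $v$.
\end{lem}

\begin{proof}
The condition says that each $x_v$ lifts to $Y^\tau(K_v)$. We must see that almost all the lifts can be chosen integral. This is clear if $G$ is finite. If $G$ is smooth, then for almost all $v$ its twist $G^\tau$ has a model over $O_v$ which is an extension of a finite \'etale group by a smooth group with connected fibres. By Lang's theorem and \cite[cor.~6.5]{GMB}, a torsor under this model is trivial as soon as it is trivial over $K_v$. This gives the integral lifts, as in \cite[prop.~6.1]{GMB}.
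\end{proof}

\section{Perfect groups}\label{secgroups}

In this section $p>3$, and $k$ is a field of characteristic $p$ with $[k:k^p]=p$.

\subsection{Reminders and conventions}

For a smooth connected $k$-group $G$, let $\rR_u(G)$ be its largest smooth connected unipotent normal $k$-subgroup, and $\rR_{us}(G)$ the largest split one. We use the following results from \cite{CGP}.

\begin{itemize}
\item[(G1)] Both radicals commute with separable extensions of $k$, and the group $G/\rR_{us}(G)$ has trivial $\rR_{us}$. If $\rR_{us}(G)=1$, then $\rR_u(G)$ is wound, and every torus of $G$ centralizes it (1.1.9, B.3.4, B.3.5, B.4.4).
\item[(G2)] If $G$ is perfect, it is generated by its $k$-tori (A.2.11).
\item[(G3)] If $P$ is pseudo-reductive, its derived group $\mathscr D(P)$ is perfect. A maximal torus of $P$ is generated by its intersection with $\mathscr D(P)$ and the maximal central torus (1.2.5, 1.2.6).
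\item[(G4)] A perfect pseudo-reductive group $P$ is the quotient of the perfect group $\rR_{k'/k}(G')$ by a central subgroup scheme. Here $k'$ is a finite reduced $k$-algebra, and the fibres of $G'$ are absolutely almost simple and simply connected. The pair $(k',G')$ and the quotient map are uniquely functorial for isomorphisms, and commute with separable extensions of $k$ (5.1.1, 4.2.4, A.5.14).
\end{itemize}

We also use two theorems on semisimple groups.

\begin{itemize}
\item[(C1)] Over a non-archimedean local field, $\rH^1$ of a simply connected semisimple group is trivial \cite{BT}.
\item[(C2)] Over a global function field, every gerbe whose band is locally a connected semisimple group is neutral (Douai \cite{Do}; see also \cite[\S5]{GA}).
\end{itemize}

\subsection{Structure}

\begin{prop}\label{structure}
Let $S$ be a smooth connected perfect $k$-group with $\rR_{us}(S)=1$. Then $S=\wt S/Z$, where $\wt S=\rR_{k'/k}(G')$ is as in {\rm(G4)} and $Z$ is central. This presentation has the functoriality stated in {\rm(G4)}.
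\end{prop}

\begin{proof}
By (G1) and (G2), $U=\rR_u(S)$ is central. Apply (G4) to $P=S/U$. Then $S\times_P\wt S$ is a central extension of $\wt S$ by $U$, and it has a unique splitting by proposition~\ref{central}. So $\wt S\to P$ has a unique lift $j:\wt S\to S$, whose kernel is central. Finally $S=j(\wt S)U$, whence $S=\mathscr D(S)=j(\wt S)$.
\end{proof}

The group $Z$ is contained in $\rR_{k'/k}(\mu)$, where $\mu$ is the centre of $G'$. So it has finite exponent, and its prime-to-$p$ part is \'etale.

\subsection{Cohomology}

The next two statements are close to results on pseudo-reductive groups due to Rosengarten \cite{Ro} and \DJ onlagi\'c \cite{Dj}. We prove the versions that we need.

\begin{prop}\label{neutral}
Let $\mathscr G$ be an algebraic gerbe of finite type over $K$. Suppose that it has an object $\xi$ over $K_s$ whose automorphism group $S$ is smooth, connected and perfect, with $\rR_{us}(S)=1$. Then $\mathscr G$ is neutral.
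\end{prop}

\begin{proof}
The pairs formed by $\sigma\in\Gamma$ and an isomorphism $\sigma^*\xi\cong\xi$ make up an extension
\[
1\longrightarrow S(K_s)\longrightarrow\mathfrak E\longrightarrow\Gamma\longrightarrow1 .
\]
A continuous homomorphic section is a descent datum on $\xi$, so it suffices to find one.

Write $S=\wt S/Z$ as in proposition~\ref{structure}, over $k=K_s$. The group $\mathfrak E$ acts semilinearly on $S$, hence on $(k',G')$. In particular the image $S^+$ of $\wt S(K_s)$ is normal in $\mathfrak E$. The quotient $S(K_s)/S^+$ embeds in $\rH^1(K_s,Z)$, which is commutative and killed by a power of $p$. Since $\mathrm{cd}_p(\Gamma)\le1$, the extension $\mathfrak E/S^+$ of $\Gamma$ splits. The inverse image of a splitting is an extension $\mathfrak E^+\subset\mathfrak E$ of $\Gamma$ by $S^+$.

As $[K_s:K_s^p]=p$, each factor of $k'$ is $K_s^{1/r}$ for some power $r$ of $p$. The map $x\mapsto x^r$ is a $\Gamma$-equivariant isomorphism of this field with $K_s$. Transport the fibres of $G'$ along these isomorphisms and take their product. We get a simply connected semisimple $K_s$-group $\wt H$, with a semilinear action of $\mathfrak E$ and an equivariant identification $\wt H(K_s)=\wt S(K_s)$. Let $H$ be its quotient by the finite constant central subgroup $Z(K_s)$. Then $H(K_s)=S^+$, and this subgroup of $\mathfrak E^+$ acts on $H$ by conjugation.

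The object $\xi$ and the whole construction are defined over a finite separable extension of $K$. Hence an open subgroup of $\Gamma$ lifts to $\mathfrak E^+$ and acts through a form of $H$. Thus $\mathfrak E^+$ is the extension attached to a gerbe with semisimple band. It splits by (C2).
\end{proof}

\begin{cor}\label{delta}
Let $S=\wt S/Z$ be as in proposition~\ref{structure}, over $K$. The coboundary $\delta:\rH^1(F,S)\to\rH^2(F,Z)$ is surjective for $F=K$, and injective for $F=K_v$.
\end{cor}

\begin{proof}
A class $z\in\rH^2(K,Z)$ is in the image of $\delta$ if and only if the gerbe obtained by pushing $z$ along $Z\to\wt S$ is neutral \cite[IV.4.2]{Gi}. This gerbe is smooth over $K$, so it has an object over $K_s$. The automorphism group of that object is the twist of $\wt S_{K_s}$ by a torsor under the smooth group $S_{K_s}$, so it is isomorphic to $\wt S_{K_s}$. Proposition~\ref{neutral} applies.

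Over $K_v$, the fibre of $\delta$ through a class $\xi$ is an image of $\rH^1(K_v,{}_\xi\wt S)$. The action of $S$ on $\wt S$ factors through $\rR_{k'/K}(G'^{\,\mathrm{ad}})$. Thus ${}_\xi\wt S$ is the Weil restriction of an inner form of $G'$ over $k'\otimes_KK_v$. This algebra is a product of local fields, because $K_v/K$ is separable. Shapiro's lemma and (C1) give $\rH^1(K_v,{}_\xi\wt S)=1$.
\end{proof}

\section{Norm hypersurfaces}\label{secnorm}

\subsection{Geometry}

Fix a separable field extension $L/K$ of degree $N\ge5$. In the projective space $\PP^{N-1}_K$ of lines in $L$, let $V$ be the hypersurface
\[
\mathrm N_{L/K}(x)=0 .
\]
Since $L$ is a field, $V(K)=\emptyset$. Over $K_s$ it becomes the union $V_s$ of the coordinate hyperplanes $V_1,\dots,V_N$. For $m\ge1$, the map $x\mapsto x^m$ of the algebra $L$ defines a $K$-morphism
\[
[m]:V\longrightarrow V,\qquad [m]^*\cO(1)\cong\cO(m).
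\]
Over $K_s$, it raises each coordinate to the $m$-th power.

As $V$ is a hypersurface of dimension $\ge3$, we have $\rH^0(V,\cO)=K$ and $\rH^1(V,\cO)=\rH^2(V,\cO)=0$.

\begin{lem}\label{Gm}
For $i=0,1,2$, the group $\rH^i(V_s,\Gm)$ is respectively $K_s^\times$, $\ZZ\cdot\cO(1)$ and $0$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,N\}$ nonempty, $V_I=\bigcap_{i\in I}V_i$ is a projective space of dimension $N-1-|I|$. The ideals of the $V_I$ are monomial, so scheme-theoretic unions and intersections distribute. Induction on the number of components then shows that the complex of \'etale sheaves
\[
1\to\mathbb G_{m,V_s}\to\bigoplus_{|I|=1}\mathbb G_{m,V_I}\to\bigoplus_{|I|=2}\mathbb G_{m,V_I}\to\cdots
\]
is exact. It gives a spectral sequence with $E_1^{a,b}=\bigoplus_{|I|=a+1}\rH^b(V_I,\Gm)$.

The row $b=0$ computes the cohomology of a sphere of dimension $N-2\ge3$ with coefficients in $K_s^\times$. Hence $E_2^{1,0}=E_2^{2,0}=0$. We have $\mathrm{Pic}(V_I)=\ZZ$ for $|I|\le3$, so $E_2^{0,1}=\ZZ$ and $E_2^{1,1}=0$. The row $b=2$ vanishes, as projective spaces over $K_s$ have trivial Brauer group.
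\end{proof}

\subsection{Constant torsors}

We call a torsor or a cohomology class on $V$ \emph{constant} if it comes from $K$.

\begin{lem}\label{constant}
Let $G$ be a $K$-group scheme which is finite, or smooth with unipotent identity component. Every $G$-torsor $E\to V$ is constant.
\end{lem}

\begin{proof}
Such torsors are trivial on a projective space over $\overline K$. For finite $G$ this is the triviality of the fundamental group scheme \cite{No}. In the other case it follows from simple connectedness and the vanishing of $\rH^1(\cO)$.

Choose a section $e_i$ of $E$ on each component of $V_{\overline K}$. On a double intersection we have $e_j=e_ig_{ij}$ with $g_{ij}\in G(\overline K)$, since $G$ is affine. Triple intersections are nonempty, so $g_{ij}g_{jl}=g_{il}$. The sections $e_jg_{1j}^{-1}$ therefore agree on the intersections, and glue to a section over $V_{\overline K}$.

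For every $K$-algebra $R$ we have $G(V_R)=G(R)$. So $R\mapsto E(V_R)$ is a $G$-torsor $\tau$ over $K$, and evaluation is an isomorphism $\tau_V\to E$.
\end{proof}

\begin{lem}\label{tori}
Let $T$ be a $K$-torus.
\begin{itemize}
\item[\rm(1)] Every class in $\rH^1(V,T)$ is the sum of a constant class and a class $\lambda_*\cO(1)$, where $\lambda:\Gm\to T$ is a $K$-homomorphism.
\item[\rm(2)] The map $\rH^2(K,T)\to\rH^2(V,T)$ is injective. It is bijective if $T$ is quasi-trivial.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda$ be the cocharacter module of $T$. By lemma~\ref{Gm}, the Hochschild--Serre spectral sequence gives an exact sequence
\[
0\to\rH^1(K,T)\to\rH^1(V,T)\to\Lambda^\Gamma\to\rH^2(K,T)\to\rH^2(V,T)\to\rH^1(\Gamma,\Lambda).
\]
The map to $\Lambda^\Gamma$ has the section $\lambda\mapsto\lambda_*\cO(1)$. The last group vanishes when $\Lambda$ is a permutation module.
\end{proof}

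\begin{lem}\label{H2}
Let $Z$ be a commutative $K$-group scheme and $z\in\rH^2(V,Z)$. There is $z_0\in\rH^2(K,Z)$ such that $x^*z=(z_0)_F$ for every field $F\supset K$ and every $x\in V(F)$.
\end{lem}

\begin{proof}
The group $Z$ is an extension of a unipotent group scheme $U$ by a group $M$ of multiplicative type. Moreover $U$ has a filtration whose quotients are closed subgroups of $\Ga$ \cite[IV, \S\S2--3]{DG}. Each of these is $\Ga$ or the kernel of an isogeny of $\Ga$. Since $\rH^1(V,\cO)=\rH^2(V,\cO)=0$, we get $\rH^2(V,U)=0$. So we may assume $Z=M$.

Choose an exact sequence $1\to M\to T_1\to T_2\to1$ where $T_1,T_2$ are tori and $T_1$ is quasi-trivial. By lemma~\ref{tori}\,(2), the image of $z$ in $\rH^2(V,T_1)$ comes from a class of $\rH^2(K,T_1)$ that dies in $\rH^2(K,T_2)$. After subtracting a constant class from $z$, we may thus assume that $z$ comes from $\rH^1(V,T_2)$. We conclude by lemma~\ref{tori}\,(1), as $\cO(1)$ is trivial at every point.
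\end{proof}

\section{The property ``pointwise constant''}\label{secPC}

We keep the hypersurface $V$ of \S\ref{secnorm}.

\begin{defn}
A torsor $E\to V$ under a $K$-group scheme $G$ is \emph{pointwise constant} if there is $\tau\in\rH^1(K,G)$ such that $E_x\cong\tau_{K_v}$ for every place $v$ and every $x\in V(K_v)$.
\end{defn}

\begin{rem}\label{zar}
If two torsors are Zariski-locally isomorphic and one is pointwise constant, so is the other.
\end{rem}

\subsection{Perfect normal subgroups}

\begin{prop}\label{perfect}
Suppose $p>3$. Let $G$ be a smooth $K$-group, and $S$ a smooth connected perfect normal subgroup with $\rR_{us}(S)=1$. Let $E\to V$ be a $G$-torsor such that the $G/S$-torsor $E/S$ is constant. Then $E$ is pointwise constant.
\end{prop}

\begin{proof}
Fix a $G/S$-torsor $\sigma$ over $K$ and an isomorphism $\sigma_V\cong E/S$. The liftings of $\sigma$ to a $G$-torsor form a gerbe. Over $K_s$ it has an object with automorphism group $S_{K_s}$. By proposition~\ref{neutral}, $\sigma$ lifts to a $G$-torsor $\rho$ over $K$.

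Let $S'$ be the twist of $S$ by $\rho$. It becomes isomorphic to $S$ over $K_s$, so proposition~\ref{structure} gives a presentation $S'=\wt S/Z$. The isomorphisms $\rho_V\to E$ that induce the fixed isomorphism modulo $S$ form an $S'$-torsor $E'$ over $V$, and $E\cong E'\wedge^{S'}\rho_V$.

By lemma~\ref{H2}, the class $\delta(E')\in\rH^2(V,Z)$ agrees at every point with one class $z_0\in\rH^2(K,Z)$. By corollary~\ref{delta} there is $\xi\in\rH^1(K,S')$ with $\delta(\xi)=z_0$, and then $E'_x\cong\xi_{K_v}$ for all $v$ and all $x\in V(K_v)$. The torsor $\tau=\xi\wedge^{S'}\rho$ has the required property.
\end{proof}

\subsection{The general case}

\begin{thm}\label{PC}
Suppose $p>3$. Let $G$ be a smooth $K$-group and $E\to V$ a $G$-torsor. Then $[m]^*E$ is pointwise constant for some $m\ge1$.
\end{thm}

\begin{proof}
Since $G$ is smooth, a smooth subgroup is normal as soon as it is normalized by $G(K_s)$. This applies to all the subgroups below.

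\smallskip
\noindent(1) \emph{The split radical.} The group $R=\rR_{us}(G^\circ)$ has a filtration by normal subgroups of $G$ with vector groups as quotients: take the derived series and refine it by the images of multiplication by powers of $p$. The twists of these quotients by Galois cocycles are again vector groups, so their $\rH^1$ and $\rH^2$ over a field vanish. Hence $\rH^1(F,G)\to\rH^1(F,G/R)$ is bijective for $F=K$ and $F=K_v$. We may therefore assume $\rR_{us}(G^\circ)=1$.

\smallskip
\noindent(2) \emph{D\'evissage.} Let $S$ be the last term of the derived series of $G^\circ$, and $T_0$ the maximal central torus of $G^\circ$. The group $S$ is perfect. Its radical $\rR_{us}(S)$ is normal in $G^\circ$, hence trivial. We claim that $G^\circ/ST_0$ is unipotent.

Put $U=\rR_u(G^\circ)$ and $P=G^\circ/U$. By (G3), $S$ maps onto $\mathscr D(P)$. By (G1), the inverse image of the maximal central torus of $P$ is a direct product $T_1\times U$ with $T_1$ a torus. This torus is normal in $G^\circ$, hence central, so $T_1\subset T_0$. By (G3) again, the image of $ST_0$ contains a maximal torus of $P$. The claim follows.

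By lemma~\ref{constant}, we can now fix a $G/ST_0$-torsor $\nu$ over $K$ and an isomorphism $\nu_V\cong E/ST_0$.

\smallskip
\noindent(3) \emph{The central torus.} Put $T=ST_0/S$. The actions of $G$ on $T_0$ and $T$ factor through $G/G^\circ$. Twisting by $\nu$ thus gives a surjection of $K$-tori $T_0'\to T'$.

The obstruction to lifting $\nu$ to a $G/S$-torsor lies in $\rH^2(K,T')$. It dies on $V$, so it is zero by lemma~\ref{tori}\,(2). Two liftings of $\nu_V$ differ by a $T'$-torsor. By lemma~\ref{tori}\,(1), there are then a lifting $\sigma$ of $\nu$ over $K$ and a homomorphism $\lambda:\Gm\to T'$ such that
\[
E/S\cong\lambda_*\cO(1)\wedge^{T'}\sigma_V .
\]
A surjection of tori splits up to isogeny, so $m\lambda$ lifts to $\lambda_0:\Gm\to T_0'$ for some $m\ge1$. The torus $T_0'$ acts by automorphisms on the $G$-torsor $[m]^*E$. Form the $G$-torsor
\[
E_1=\lambda_{0*}\cO(-1)\wedge^{T_0'}[m]^*E .
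\]
As $[m]^*\cO(1)\cong\cO(m)$, we have $E_1/S\cong\sigma_V$. So $E_1$ is pointwise constant by proposition~\ref{perfect}, and so is $[m]^*E$ by remark~\ref{zar}.
\end{proof}

\section{Applications to the descent obstruction}\label{secappl}

\subsection{The case of smooth groups}

In this subsection $p>3$.

\begin{lem}\label{field}
There is a Galois extension $L/K$ of degree $8$ such that $L\otimes_KK_v$ is a field for no place $v$.
\end{lem}

\begin{proof}
Choose an irreducible polynomial $h\in\FF_q[t]$ of even degree that is unramified in the separable extension $K/\FF_q(t)$. Put $L=K\FF_{q^4}(\sqrt h)$. As $h$ has a simple zero, the Galois group is $\ZZ/4\times\ZZ/2$. It is not cyclic, so no unramified place has full decomposition group. At a ramified place, $v(h)$ is odd, so $v$ is a zero of $h$. Its residue field then contains $\FF_{q^2}$, and $v$ splits in $K\FF_{q^2}$.
\end{proof}

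Let $V\subset\PP^7_K$ be the norm hypersurface of this extension.

\begin{lem}\label{embed}
There is a smooth projective geometrically integral $K$-variety $X$ that contains $V$ as a closed subscheme and has no $K$-point.
\end{lem}

\begin{proof}
Let $C$ be the smooth projective curve of genus $2$ with affine equation
\[
y^2=x(x-1)(x-2)(x-3)(x-t).
\]
It has a $K$-point. It is not isotrivial, since its branch points have a transcendental cross-ratio. So $C(K)$ is finite, by the Mordell conjecture over function fields \cite{Sa}. Put $B=C^8$ and $\Sigma=B(K)$.

Choose a very ample line bundle $\mathscr L$ on $B$ whose sections realize all first-order jets along $\Sigma$, and whose sections vanishing on $\Sigma$ define an immersion of $B\smallsetminus\Sigma$. Let $W$ be the space of sections of $\mathscr L\boxtimes\cO(8)$ on $B\times\PP^7$ whose restriction to $\{b\}\times\PP^7$ is a scalar multiple of $\mathrm N_{L/K}$ for each $b\in\Sigma$.

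Consider the following condition on an element of $W$: all these scalars are nonzero, and its zero scheme is smooth along $\Sigma\times\PP^7$. This condition is open. It holds for a section that is given to first order at each $b\in\Sigma$ by
\[
\mathrm N_{L/K}(x)+u_1x_1^8+\dots+u_8x_8^8,
\]
where the $u_i$ are local coordinates at $b$ and the $x_i$ are $K$-coordinates on $\PP^7$. Indeed its derivatives in the $u_i$ have no common zero.

Away from $\Sigma\times\PP^7$, the system $W$ defines an immersion, so Bertini's theorem applies there. Since $K$ is infinite, some element of $W$ satisfies the condition above and has a smooth zero scheme $X$. Being an ample divisor, $X$ is geometrically connected, hence geometrically integral. Its fibre over each point of $B(K)$ is $V$, so $X(K)=\emptyset$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a global function field of characteristic $p>3$. There is a smooth projective geometrically integral $K$-variety $X$ such that
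\[
X(K)=\emptyset\qquad\text{and}\qquad X(\ade)^{\desc}\cap X(\ade)^{\etBr}\ne\emptyset .
\]
Moreover, one point of this intersection lies in $X(\ade)^f$ for every torsor $f$ under a finite $K$-group scheme.
\end{thm}

\begin{proof}
Take $X\supset V$ as in lemma~\ref{embed}. By lemma~\ref{field}, each $L\otimes_KK_v$ contains an idempotent other than $0$ and $1$. It has norm zero, so it defines a point $x_v\in V(K_v)$, and this point is fixed by every $[m]$. As $V$ is proper, $(x_v)$ is an adelic point of $V$, hence of $X$.

Let $f:Y\to X$ be a torsor under a smooth group, and let $E$ be its restriction to $V$. By theorem~\ref{PC}, some $[m]^*E$ is pointwise constant, with class $\tau$ say. Then
\[
f^{-1}(x_v)=E_{[m](x_v)}\cong\tau_{K_v}\qquad\text{for all }v .
\]
By lemma~\ref{placewise}, $(x_v)\in X(\ade)^f$.

Now let $f$ be a torsor under a finite group scheme. By lemma~\ref{constant}, some twist $Y^\tau\to X$ has a section $s$ over $V$, and $(s(x_v))$ is an adelic lift of $(x_v)$. By lemma~\ref{tori}\,(2), the pullback by $s$ of any Brauer class of $Y^\tau$ is constant. So $(s(x_v))$ lies in the Brauer--Manin set of $Y^\tau$.
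\end{proof}

\subsection{Iterated descent}

From here on $p$ is arbitrary. The next statement is the argument of Harari and Voloch \cite{HV}, applied to a cone.

\begin{prop}\label{iter}
For every quasi-projective $K$-scheme $X$, we have $X(\ade)^{\desc,\desc}=X(K)$.
\end{prop}

\begin{proof}
Embed $X$ in $\PP^n$, and let $Y\subset\Aa^{n+1}$ be the punctured cone over $X$. It is a $\Gm$-torsor, with no nontrivial twist. So it suffices to show that every $y\in Y(\ade)^{\desc}$ has its coordinates $y_i\in\ade$ in $K$.

For $a\in\ade$, put $\psi(a)=\sum_v\psi_v(a_v)\in\FF_p$, where $\psi_v(a_v)$ is the trace to $\FF_p$ of $\mathrm{Res}_v(a_v\,dt/t)$. The field $K$ is its own orthogonal for the pairing $(a,b)\mapsto\psi(ab)$. The form $dt/t$ is fixed by the Cartier operator, so $\psi_v(u^p-u)=0$ for $u\in K_v$.

Let $c\in K$. The point $y$ survives the $\ZZ/p$-torsor $u^p-u=cy_i$ over $Y$. So there is $b\in K$ such that $cy_i-b$ has the form $u^p-u$ in every $K_v$. Hence $\psi(cy_i)=\psi(b)=0$. As $c$ is arbitrary, $y_i\in K$.
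\end{proof}

\begin{cor}\label{coriter}
For the variety $X$ of theorem~\ref{main}, the set $X(\ade)^{\desc,\desc}$ is empty and $X(\ade)^{\desc}$ is not.\qed
\end{cor}

\subsection{The case of non-smooth groups}

Let $\mathbf G=\Ga^{n+1}\rtimes\Gm$ be the group of translations and homotheties of $\Aa^{n+1}$. We let it act on $\Aa^{n+1}$ through Frobenius:
\[
(a,\lambda)\cdot z=(a_i^p+\lambda^pz_i)_{0\le i\le n}.
\]
For $n=0$, this action is used in \cite[\S7.1]{GGMB} and \cite[\S6.6]{GMB} to produce torsors with non-closed image. The stabilizer of the origin is $H_n=\alpha_p^{n+1}\rtimes\Gm$.

\begin{thm}\label{flat}
Let $K$ be a global function field and $X$ a subscheme of $\PP^n_K$. There is an $H_n$-torsor $f:Y\to X$ such that $X(\ade)^f=X(K)$.
\end{thm}

\begin{proof}
Let $F\supset K$ be a field. For $z\in F^{n+1}$, the transporter
\[
Y_z=\{g\in\mathbf G_F\mid g\cdot z=0\}
\]
is a left $H_n$-torsor over $F$. Since $\Aa^{n+1}=\mathbf G/H_n$ and $\rH^1(F,\mathbf G)=1$, the map $z\mapsto Y_z$ is a bijection from the set of $\mathbf G(F)$-orbits in $F^{n+1}$ onto $\rH^1(F,H_n)$.

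Let $Y$ be the scheme of pairs $(x,y)$, with $x$ in the punctured cone over $X$ and $y\in\Aa^{n+1}$, such that
\[
y_i^p+t\,x_i^p=0\qquad(0\le i\le n).
\]
The action $(x,y)\mapsto(\lambda x,\lambda y+a)$ makes it an $H_n$-torsor over $X$. Its fibre at $(x_0:\dots:x_n)\in X(F)$ is $Y_z$ for $z=(tx_i^p)_i$.

Let $(x_v)\in X(\ade)^f$, and choose homogeneous coordinates $x_{v,i}$ for $x_v$. There is $z\in K^{n+1}$ such that, for every $v$,
\[
t\,x_{v,i}^p=a_{v,i}^p+\lambda_v^p\,z_i\qquad\text{with }a_{v,i}\in K_v,\ \lambda_v\in K_v^\times .
\]
The derivation $\partial=d/dt$ of $K$ extends to $K_v$. Applying it gives $x_{v,i}^p=\lambda_v^p\,\partial z_i$. In particular some $\partial z_j$ is nonzero, and
\[
(x_{v,i}/x_{v,j})^p=\partial z_i/\partial z_j .
\]
The right side is an element of $K$ killed by $\partial$. It is thus $r_i^p$ for some $r_i\in K$ independent of $v$. So every $x_v$ equals $(r_0:\dots:r_n)$, which is a point of $X(K)$.
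\end{proof}

\begin{rem}
For $X=\PP^n$ with $n\ge1$, the set $X(\ade)^f$ is dense and not closed. The torsor works because $\PP^n(K)$ embeds in $\rH^1(K,H_n)$, so theorem~\ref{flat} gives no procedure for deciding whether $X(K)$ is empty. Theorem~\ref{main} shows that, for $p>3$, this one torsor cannot in general be replaced by any family of torsors under smooth or finite group schemes.
\end{rem}

\section{Appendix: central extensions}

\begin{prop}\label{central}
Let $k$ be a field of characteristic $p>2$ with $[k:k^p]=p$, and let $\wt S=\rR_{k'/k}(G')$ with $(k',G')$ as in {\rm(G4)}. Every central extension $D$ of $\wt S$ by a smooth connected unipotent group $U$ has a unique splitting.
\end{prop}

\begin{proof}
Uniqueness holds because $\wt S$ is perfect. By Galois descent we may then assume $k$ separably closed. Commutators in $D$ define a morphism $c:\wt S\times\wt S\to D$. On two distinct factors of $\wt S$, it is bimultiplicative with values in $U$, hence trivial. So we may assume that $k'$ is a field. It is separably closed, $[k':k'^p]=p$, and $G'$ is split.

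The group $D(k)$ is a central extension of $G'(k')$ by $U(k)$, which is killed by a power of $p$. By Steinberg and Matsumoto \cite{St,Ma}, the kernel of the universal central extension of $G'(k')$ is a quotient of $K_2(k')$. This includes the symplectic types, since every element of $k'$ is a square. The group $K_2(k')$ is $p$-divisible: if $\mathrm N$ is the transfer from the degree $p$ extension $k'^{1/p}$, then
\[
\{a,b\}=\mathrm N\{a,b^{1/p}\}=p\,\mathrm N\{a^{1/p},b^{1/p}\}.
\]
So the kernel maps trivially to $U(k)$, and there is a splitting $s:\wt S(k)\to D(k)$ of abstract groups.

It remains to see that $s$ is a morphism. Fix a split maximal torus of $G'$. For a root $\alpha$, let $U_\alpha\cong\rR_{k'/k}(\Ga)$ be the corresponding subgroup of $\wt S$, and choose a $k'$-point $a$ of the torus with $\alpha(a)\neq1$. The map $u\mapsto[a,u]$ is an automorphism of the scheme $U_\alpha$, and $s([a,u])=c(a,u)$. So $s$ is given by a morphism on each $U_\alpha$.

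With the usual parametrizations $u_{\pm\alpha}$ we have
\[
\alpha^\vee(x)=w_\alpha(x)\,w_\alpha(1)^{-1},\qquad w_\alpha(x)=u_\alpha(x)\,u_{-\alpha}(-x^{-1})\,u_\alpha(x).
\]
Hence $s\circ\alpha^\vee$ is a morphism on $\rR_{k'/k}(\Gm)$. As $G'$ is simply connected, the open cell of $\wt S$ is the product of the $U_\alpha$ and of one copy of $\rR_{k'/k}(\Gm)$ for each simple coroot. Thus $s$ is a morphism on the open cell, and on its translates by $\wt S(k)$. These translates cover $\wt S$. Since $k$-points are dense, the morphisms glue to a homomorphism.
\end{proof}

\end{document}
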